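\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\makeatletter
\let\c@equation\c@theorem
\makeatother

\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\tr}{tr}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ot}{\otimes}
\newcommand{\g}{\mathfrak g}
\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\ep}{\varepsilon}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}

\begin{document}

\title[PBW deformations from quantum group actions]
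{Poincar\'e-Birkhoff-Witt deformations from quantum group actions and quantum infinitesimal Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\g$ be a reductive Lie algebra, let $q$ not be a root of unity, and let $B$ be any Koszul $U_q(\g)$-module algebra. We classify the Poincar\'e-Birkhoff-Witt (PBW) deformations of $B\#U_q(\g)$ without linear terms, by dominant weights and normal elements of the Koszul dual of $B$. This yields quantum infinitesimal Hecke algebras for $\mf{gl}_n$, $\mf{sp}_{2n}$ and $\mf{so}_N$ in all ranks, and every classical infinitesimal Hecke algebra of these types is a limit of them. For $B$ of skew polynomial type, only these three series give infinitely many parameters. We also answer a question of Walton and Witherspoon on $U_q(\mf{sl}_n)$.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

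The purpose of this paper is to determine the Poincar\'e-Birkhoff-Witt (PBW) deformations of a smash product $B\#H$ when $H$ is a quantized enveloping algebra. For a finite group acting on a polynomial ring, the answer is due to Drinfeld \cite{Dr}: the parameters are attached to certain conjugacy classes, and the resulting algebras include the symplectic reflection algebras of \cite{EG}. For $\mf{gl}_n$ and $\mf{sp}_{2n}$, Etingof, Gan, and Ginzburg \cite{EGG} found infinite dimensional families of deformations, the \emph{infinitesimal Hecke algebras}. Tsymbaliuk \cite{Ts} did the same for $\mf{so}_N$, and all three families have been identified with quotients of finite $W$-algebras \cite{LT,Ts}.

For quantum groups, Gan and Khare \cite{GK} studied such a family in rank one, the quantized symplectic oscillator algebras. Walton and Witherspoon \cite{WW} proved a PBW criterion for an arbitrary Hopf algebra, and closed their paper by asking for quantized symplectic oscillator algebras of higher rank. Their sequel \cite{WW2} has further examples for $U_q(\mf{sl}_2)$ and $U_q(\mf{gl}_2)$ at roots of unity. The criterion is a system of equations for unknown elements of $H$. We solve this system for all $\g$ and all $B$ at once, when the deformation has no linear terms.

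Let $k$ be a field of characteristic zero. Except in Theorem~\ref{thm:D} and Section~\ref{sec:sln}, the scalar $q\in k^\times$ is not a root of unity.

\begin{notation}[$H,V,I,B,B^!,\kappa,\mc D_{B,\kappa}$]\label{not:main}
(i) Let $H=U_q(\g)$ with $\g$ reductive. The grouplike elements $K_\gamma$ of $H$ are indexed by a lattice $\Gamma$. Write $P^+_\Gamma$ for the set of dominant weights $\nu$ with $2\nu\in\Gamma$; see Section~\ref{sec:Uq}.

\smallskip\noindent
(ii) Let $V$ be a finite dimensional $H$-module of type 1, and let $I\subseteq V\ot V$ be a submodule such that $B=T(V)/(I)$ is Koszul. The Koszul dual of $B$ is $B^!=T(V^*)/(I^\perp)$, so that $B^!_2=I^*$.

\smallskip\noindent
(iii) Given linear maps $\kappa^C:I\to H$ and $\kappa^L:I\to V\ot H$, put $\kappa=\kappa^C+\kappa^L$ and
\[
\mc D_{B,\kappa}=\frac{T(V)\#H}{(r-\kappa(r))_{r\in I}},
\]
filtered with $H$ in degree 0 and $V$ in degree 1.
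\end{notation}

\begin{definition}[$\Def(B)$]
We call $\mc D_{B,\kappa}$ a \emph{PBW deformation} of $B\#H$ if the natural surjection $B\#H\to\gr\mc D_{B,\kappa}$ is bijective. As in \cite{WW2}, it has \emph{degree 0} if $\kappa^L=0$. The maps $\kappa$ that give PBW deformations of degree 0 form a vector space, denoted $\Def(B)$.
\end{definition}

Degree 0 is the setting of \cite{Dr,EG,EGG,GK,Ts}. In our main theorem, dominant weights take over the role of Drinfeld's conjugacy classes.

\begin{definition}[$\mc N_\nu$]\label{def:N}
For $\nu\in P^+_\Gamma$, let $\mc N_\nu$ be the space of all $f\in B^!_2=I^*$ such that:
\begin{enumerate}
\item[(N1)] $f$ vanishes on the nonzero weight spaces of $I$, that is, $f$ has weight zero;
\item[(N2)] $\xi f=f\,(\xi\circ K_{2\nu})$ in $B^!$, for all $\xi\in V^*$;
\item[(N3)] $f\circ E_i^{\langle\nu,\alpha_i^\vee\rangle+1}=0$ on $I$, for every simple root $\alpha_i$.
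\end{enumerate}
\end{definition}

\begin{theorem}[Theorem~\ref{thm:main}]\label{thm:A}
There is an explicit linear isomorphism
\[
\Def(B)\;\cong\;\bigoplus_{\nu\in P^+_\Gamma}\mc N_\nu .
\]
If $I$ and $V$ have no weight in common, then every PBW deformation $\mc D_{B,\kappa}$ has degree 0.
\end{theorem}

The right side involves no computation in $H$. Condition (N2) says that $f$ is a normal element of $B^!$ with a prescribed diagonal automorphism, and (N3) is a linear condition on $I$. This makes it possible to construct, and to classify, the quantum analogues of all three classical families.

\begin{theorem}[Theorems~\ref{thm:series} and~\ref{thm:limit}]\label{thm:B}
Let $n\ge2$, and let $(\g,B)$ be as in the table below \textup{[Construction~\ref{con:series}]}. Then $\Def(B)$ has a basis $\{\kappa_\nu\}$ indexed by the weights listed.
\[
\begin{array}{l|l|l}
\g & B & \nu\\ \hline
\mf{gl}_n & \text{doubled quantum affine space} & m\ep_1\ \ (m\ge1),\\
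 & & -(\ep_1+\dots+\ep_n)-m\ep_n\ \ (m\ge0)\\
\mf{sp}_{2n} & \text{quantum symplectic space} & m\ep_1\ \ (m\ge0)\\
\mf{so}_{2n},\ \mf{so}_{2n+1} & \text{quantum Euclidean space} & m\ep_1\ \ (m\ge1)
\end{array}
\]
Every infinitesimal Hecke algebra of $\g$ in the sense of \cite{EGG,Ts} is the limit at $q=1$ of a flat family of these deformations.
\end{theorem}

We call these deformations \emph{quantum infinitesimal Hecke algebras}. A few are familiar, notably the quantized Weyl algebras, but to our knowledge the families are new. There are essentially no other infinite families, at least among algebras that degenerate to a skew polynomial ring [Definition~\ref{def:skew}].

\begin{theorem}[Theorem~\ref{thm:dichotomy}]\label{thm:C}
Let $B$ be of skew polynomial type and let $V$ be faithful as a representation of $\g$. Then $\dim\Def(B)$ is at most the dimension of the zero weight space of $I$, unless $(\g,V)$ has a direct summand equal to $\mf{gl}_n$ acting on $k^n\oplus(k^n)^*$, or to $\mf{sp}_{2n}$ or $\mf{so}_N$ acting on its natural module.
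\end{theorem}

The question at the end of \cite[Section~4]{WW} concerns $U_q(\mf{sl}_n)$ acting on the $q$-polynomial ring in $n$ variables. Its answer is negative, even at roots of unity.

\begin{theorem}[Theorem~\ref{thm:sln}]\label{thm:D}
Let $n\ge3$ and $q^4\ne1$, and let $B$ be the $q$-polynomial ring in $n$ variables. Then $\mc D_{B,\kappa}$ is a PBW deformation of $B\#U_q(\mf{sl}_n)$ only for $\kappa=0$.
\end{theorem}

So the quantized symplectic oscillator algebras of higher rank do exist, but they belong to $\mf{sp}_{2n}$ and not to $\mf{sl}_n$. We do not classify deformations with $\kappa^L\ne0$ when $I$ and $V$ share a weight. Among the cases of Theorem~\ref{thm:B}, this happens only for $\mf{so}_{2n+1}$.

Several ingredients come from earlier work. Besides the criterion of \cite{WW}, which extends that of Braverman and Gaitsgory \cite{BG}, we use the Joseph-Letzter decomposition of the locally finite part of $H$ \cite{JL}, its description by $R$-matrices \cite{BS,VY}, and a lemma of Parthasarathy, Ranga Rao, and Varadarajan \cite{PRV}. The idea of splitting such a problem along adjoint-stable coideals of $H$ is present in \cite{BW}; compare the Yetter-Drinfeld modules of \cite{BB}. For a skew polynomial ring, (N2) is the known condition for a diagonal group action \cite{LS,NSW}. The new point is that one extremal matrix coefficient detects the whole Jacobi identity, and that this coefficient involves only the torus.

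Section~\ref{sec:background} contains background material. The extremal coefficient is constructed in Section~\ref{sec:tau}. Theorems~\ref{thm:A} and~\ref{thm:C} are proved in Section~\ref{sec:main}, and Theorems~\ref{thm:B} and~\ref{thm:D} in Section~\ref{sec:examples}.

\section{Background material}\label{sec:background}

\subsection{The PBW criterion}

We write $\Delta(h)=\sum h_1\ot h_2$ and let $S$ be the antipode. The Hopf algebra $H$ acts on itself and on $T(V)\#H$ by the adjoint action $h\cdot a=\sum h_1aS(h_2)$. On $V\ot H$ this is the tensor product action. Put $I_3=(I\ot V)\cap(V\ot I)$. Then $B^!_3=I_3^*$, where we use the pairing $(\xi\ot\eta)(v\ot w)=\xi(v)\eta(w)$.

\begin{theorem}[{\cite[Theorem~3.1]{WW}}]\label{thm:WW}
Let $H$ be any Hopf algebra with bijective antipode and let $B=T(V)/(I)$ be a Koszul $H$-module algebra. If $\mc D_{B,\kappa}$ is a PBW deformation, then $\kappa^C$ and $\kappa^L$ are $H$-module maps. If $\kappa^L=0$ and $\kappa$ is an $H$-module map, then $\mc D_{B,\kappa}$ is a PBW deformation if and only if
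\begin{equation}\label{eq:jacobi}
J_\kappa:=\kappa\ot\id-\id\ot\kappa\ :\ I_3\longrightarrow V\ot H
\end{equation}
is zero. Here products are taken in $T(V)\#H$.
\end{theorem}

We refer to the equation $J_\kappa=0$ as the \emph{Jacobi identity}.

\subsection{Quantized enveloping algebras}\label{sec:Uq}

Our conventions are those of \cite{Ja}. Let $\mc E$ be the rational form of the dual of a Cartan subalgebra of $\g$, with a positive definite form $(\,,\,)$ invariant under the Weyl group $\mc W$. Let $Q$ be the root lattice, and let $P$ be the set of $\mu\in\mc E$ with $\langle\mu,\alpha_i^\vee\rangle\in\ZZ$ for all simple roots $\alpha_i$. Fix a lattice $\Gamma$ that spans $\mc E$ and satisfies $Q\subseteq\Gamma\subseteq P$. Fix also a homomorphism $\QQ\to k^\times$, $a\mapsto q^a$, enlarging $k$ if necessary. It is injective.

The algebra $H$ is generated by $E_i$, $F_i$ and $K_\gamma$ $(\gamma\in\Gamma)$, with the usual relations. With $K_i=K_{\alpha_i}$, the coproduct is
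\[
\Delta(E_i)=E_i\ot1+K_i\ot E_i,\quad \Delta(F_i)=F_i\ot K_i^{-1}+1\ot F_i,\quad \Delta(K_\gamma)=K_\gamma\ot K_\gamma .
\]
Let $H^{\ge0}$ be the subalgebra generated by the $E_i$ and the $K_\gamma$. A \emph{module} will mean a finite dimensional $H$-module $M=\bigoplus_{\mu\in P}M[\mu]$, where $K_\gamma$ acts on $M[\mu]$ by $q^{(\gamma,\mu)}$. Let $L(\nu)$ be the simple module of highest weight $\nu$, and let $\nu^*$ be the highest weight of $L(\nu)^*$. We need three standard facts.

\smallskip\noindent
(Q1) \cite[Chapters~5 and~6]{Ja} Modules are semisimple and have the same characters as modules over $\g$. An element of $H$ that kills every module is zero. As an $H^{\ge0}$-module, $L(\nu)^*$ is generated by a vector $v_-$ of weight $-\nu$, with defining relations $E_i^{\langle\nu,\alpha_i^\vee\rangle+1}v_-=0$.

\smallskip\noindent
(Q2) \cite[Chapter~7]{Ja} The category of modules has a braiding $c_{M,M'}:M\ot M'\to M'\ot M$. For $m\in M[\mu]$ and $m'\in M'[\mu']$,
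\[
c_{M,M'}(m\ot m')\ \in\ q^{-(\mu,\mu')}\,m'\ot m+\sum_{\beta>0}M'[\mu'-\beta]\ot M[\mu+\beta].
\]

\smallskip\noindent
(Q3) \cite{JL}, \cite[Section~3.12]{VY} The sum of the finite dimensional submodules of $H$ under the adjoint action is
\[
\bigoplus_{\nu\in P^+_\Gamma}\mc F_\nu,\qquad\text{where }\ \mc F_\nu=H\cdot K_{-2\nu^*}\ \text{ and }\ \dim\mc F_\nu=(\dim L(\nu))^2 .
\]

\smallskip
Fact (Q3) is usually stated for $\g$ semisimple and $\Gamma=P$. It persists when central grouplike elements are adjoined. The algebra so obtained is graded by the cosets of $Q$, with adjoint-stable components, and a general $H$ is a sum of some of these components. This gives (Q3) as stated.

\section{An extremal coefficient on the locally finite part}\label{sec:tau}

Fix $\nu\in P^+_\Gamma$. We construct a functional on $\mc F_\nu$ with two properties. It turns commutation with $V$ into the action of $K_{2\nu}$, and it detects module maps into $\mc F_\nu$.

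\begin{construction}[$W,\ell^\pm_{ab},\ell_{ab},\tau_\nu$]\label{con:tau}
Let $W=L(\nu)^*$. Choose a basis $w_1,\dots,w_d$ of $W$ with weights $\lambda_1,\dots,\lambda_d$, where $\lambda_1=-\nu$ is the lowest weight and $\lambda_d=\nu^*$ is the highest. Let $w^1,\dots,w^d$ be the dual basis. Define operators $\ell^\pm_{ab}$ on every module $M$ by
\[
c_{W,M}(w_b\ot m)=\sum_a\ell^-_{ab}m\ot w_a,\qquad c_{M,W}(m\ot w_b)=\sum_aw_a\ot\ell^+_{ab}m .
\]
By (Q2), $\ell^\pm_{aa}$ acts on $M[\mu]$ by $q^{-(\lambda_a,\mu)}$. Moreover, for $a\ne b$,
\begin{equation}\label{eq:triang}
\ell^-_{ab}=0\ \text{ unless }\lambda_a>\lambda_b,\qquad \ell^+_{ab}=0\ \text{ unless }\lambda_a<\lambda_b .
\end{equation}
Let $\ell_{ab}=\sum_e\ell^+_{ae}\ell^-_{eb}$. These are the matrix entries of $c_{M,W}c_{W,M}$. Define a linear map $\ell$ on $W^*\ot W$ by $\ell(w^a\ot w_b)=\ell_{ab}$.

The map $W^*\ot W\ot M\to M$ given by $x\ot m\mapsto\ell(x)m$ is composed of braidings and an evaluation, so it is a module map. Hence $\ell(h\cdot x)=\sum h_1\ell(x)S(h_2)$ for all $h\in H$. By \eqref{eq:triang}, $\ell_{dd}=K_{-2\nu^*}$. The vector $w^d\ot w_d$ is the product of a lowest and a highest weight vector, so it generates $W^*\ot W$. By (Q1) and (Q3), we conclude that $\ell$ is an isomorphism of modules
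\[
\ell:W^*\ot W\overset{\sim}{\longrightarrow}\mc F_\nu .
\]
In particular the $\ell_{ab}$ form a basis of $\mc F_\nu$. Define $\tau_\nu:\mc F_\nu\to k$ to be the coefficient of $\ell_{11}$ in this basis.
\end{construction}

Note that $\tau_\nu$ is taken at the end of $W$ opposite to the generator $\ell_{dd}$ of $\mc F_\nu$.

\begin{lemma}\label{lem:toric}
For $u\in\mc F_\nu$ and $v\in V$, the product $uv\in T(V)\#H$ lies in $V\ot\mc F_\nu$, and
\[
(\id\ot\tau_\nu)(uv)=\tau_\nu(u)\,K_{2\nu}\cdot v .
\]
\end{lemma}

\begin{proof}
For any module $M$, the hexagon identities give
\[
c_{V\ot M,W}\,c_{W,V\ot M}=(c_{V,W}\ot\id_M)(\id_V\ot c_{M,W}c_{W,M})(c_{W,V}\ot\id_M).
\]
So $\ell_{ab}$ acts on $V\ot M$ by $\sum_{e,g}\ell^+_{ae}\ell^-_{gb}\ot\ell_{eg}$. Since $uv=\sum(u_1\cdot v)\ot u_2$ and $M$ is arbitrary, (Q1) gives
\[
\ell_{ab}\,v=\sum_{e,g}(\ell^+_{ae}\ell^-_{gb}\,v)\ot\ell_{eg}\ \in\ V\ot\mc F_\nu .
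\]
Applying $\id\ot\tau_\nu$ leaves $\ell^+_{a1}\ell^-_{1b}\,v$. As $\lambda_1$ is the lowest weight, \eqref{eq:triang} shows that this is zero unless $a=b=1$. In that case it is $K_{2\nu}\cdot v$.
\end{proof}

The second property is a form of the lemma of \cite{PRV}. We include the argument.

\begin{lemma}\label{lem:PRV}
Let $X$ be a module. Then $\phi\mapsto\tau_\nu\circ\phi$ is a bijection from $\Hom_H(X,\mc F_\nu)$ onto the space of $f\in X^*$ of weight zero such that $f\circ E_i^{\langle\nu,\alpha_i^\vee\rangle+1}=0$ for all $i$.
\end{lemma}

\begin{proof}
We have $\mc F_\nu^*\cong W^*\ot W^{**}\cong L(\nu)\ot W$. Under this isomorphism $\tau_\nu$ becomes $v_+\ot v_-$, where $v_+$ is a highest and $v_-$ a lowest weight vector. Transposition identifies $\Hom_H(X,\mc F_\nu)$ with $\Hom_H(L(\nu)\ot W,X^*)$, and the map in the statement becomes evaluation at $v_+\ot v_-$. Now
\begin{align*}
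\Hom_H(L(\nu)\ot W,X^*)&=\Hom_H(L(\nu),X^*\ot W^*)\\
&=\Hom_{H^{\ge0}}(kv_+,X^*\ot W^*)=\Hom_{H^{\ge0}}(kv_+\ot W,X^*).
\end{align*}
The middle equality holds because a highest weight vector in a semisimple module generates a simple module. By (Q1), the last space consists, via evaluation at $v_+\ot v_-$, of the $f\in X^*[0]$ killed by every $E_i^{\langle\nu,\alpha_i^\vee\rangle+1}$. Finally, $S(E_i^a)$ is a nonzero multiple of $K_i^{-a}E_i^a$. So for $f$ of weight zero, $E_i^a\cdot f=0$ if and only if $f\circ E_i^a=0$.
\end{proof}

\section{Classification of PBW deformations for quantum group actions}\label{sec:main}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
Let $\Def_\nu(B)$ be the space of $\kappa\in\Def(B)$ with image in $\mc F_\nu$.
\begin{enumerate}
\item[(a)] We have $\Def(B)=\bigoplus_{\nu\in P^+_\Gamma}\Def_\nu(B)$.
\item[(b)] The map $\kappa\mapsto\tau_\nu\circ\kappa$ is an isomorphism $\Def_\nu(B)\to\mc N_\nu$.
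\item[(c)] If $I$ and $V$ have no weight in common, then $\kappa^L=0$ for every PBW deformation $\mc D_{B,\kappa}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $\kappa:I\to H$ be a module map. Its image is finite dimensional, so by (Q3) it is a finite sum of module maps $\kappa_\nu:I\to\mc F_\nu$. By Lemma~\ref{lem:toric}, $J_{\kappa_\nu}$ takes values in $V\ot\mc F_\nu$. These subspaces are independent. Hence $J_\kappa=0$ if and only if $J_{\kappa_\nu}=0$ for every $\nu$. Now apply Theorem~\ref{thm:WW}.

(b) By Lemma~\ref{lem:PRV}, the module maps $\kappa:I\to\mc F_\nu$ correspond bijectively to the functionals $f=\tau_\nu\circ\kappa$ that satisfy (N1) and (N3). It remains to show that the Jacobi identity for $\kappa$ is equivalent to (N2).

Multiplication in $T(V)\#H$ is compatible with the adjoint action, so $J_\kappa:I_3\to V\ot\mc F_\nu$ is a module map. Therefore so is
\[
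J':V^*\ot I_3\longrightarrow\mc F_\nu,\qquad \xi\ot w\longmapsto(\xi\ot\id)(J_\kappa(w)).
\]
Apply Lemma~\ref{lem:PRV} with $X=V^*\ot I_3$. It shows that $J_\kappa=0$ if and only if $\tau_\nu\circ J'=0$. Write $w\in I_3$ as $\sum_a r_a\ot v_a=\sum_b v'_b\ot r'_b$ with $r_a,r'_b\in I$. By Lemma~\ref{lem:toric},
\[
\tau_\nu J'(\xi\ot w)=\sum_a f(r_a)\,\xi(K_{2\nu}\cdot v_a)-\sum_b\xi(v'_b)f(r'_b).
\]
This is the value at $w$ of the element $f\,(\xi\circ K_{2\nu})-\xi f$ of $B^!_3=I_3^*$. So $\tau_\nu\circ J'=0$ is exactly (N2).

(c) By Theorem~\ref{thm:WW}, $\kappa^L$ is a module map. It corresponds to a module map $V^*\ot I\to H$, with image in $\bigoplus_\nu\mc F_\nu$. By hypothesis, zero is not a weight of $V^*\ot I$. So every component of this map vanishes, by Lemma~\ref{lem:PRV}.
\end{proof}

\begin{remark}\label{rem:formula}
The inverse of the map in (b) can be written down. Since $\tau_\nu$ generates $\mc F_\nu^*$, for any basis $\{u_a\}$ of $\mc F_\nu$ there are $h_a\in H$ with $\tau_\nu(h_a\cdot u_b)=\delta_{ab}$. The parameter attached to $f\in\mc N_\nu$ is
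\[
\kappa(r)=\sum_af(h_a\cdot r)\,u_a .
\]
\end{remark}

\subsection{Algebras of skew polynomial type}

\begin{definition}[$v_a,\mu_a,p_{ab}$]\label{def:skew}
Let $N=\dim V$. We say that $B=T(V)/(I)$ is \emph{of skew polynomial type} if its Hilbert series is $(1-t)^{-N}$ and the following holds. There is a basis $v_1,\dots,v_N$ of $V$ of weights $\mu_1,\dots,\mu_N$, and there are integers $\deg v_a$ and scalars $p_{ab}=p_{ba}^{-1}$, such that $I$ has a basis of the form
\[
v_av_b-p_{ab}v_bv_a+(\text{words of degree less than }\deg v_a+\deg v_b),\qquad a<b .
\]
In this case, a pair $a<b$ is \emph{admissible for $\nu$} if $\mu_a+\mu_b=0$ and
\begin{equation}\label{eq:adm}
q^{2(\nu,\mu_c)}=p_{ac}\,p_{bc}\qquad\text{for all }c\ne a,b .
\end{equation}
\end{definition}

Such an algebra has a filtration whose associated graded algebra is a skew polynomial ring. It is therefore a Koszul algebra \cite[Chapter~4]{PP} and a noetherian domain, and $B^!$ has Hilbert series $(1+t)^N$.

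\begin{lemma}\label{lem:bound}
Let $B$ be of skew polynomial type. The dimension of the space of $f\in B^!_2$ satisfying \textup{(N1)} and \textup{(N2)} is at most the number of pairs admissible for $\nu$.
\end{lemma}

\begin{proof}
Let $\{\xi_a\}$ be the basis dual to $\{v_a\}$, and put $\deg\xi_a=\deg v_a$. Filter $B^!$ by the spans of the words of degree at least $j$, for $j\in\ZZ$. The lowest degree forms of elements of $I^\perp$ annihilate the highest degree forms of elements of $I$. By a dimension count, they span the whole annihilator. So $\gr B^!$ is a quotient of
\[
\Lambda=k\langle\xi_1,\dots,\xi_N\rangle/(\xi_a^2,\ \xi_b\xi_a+p_{ab}\xi_a\xi_b).
\]
Both algebras have dimension $2^N$, so $\gr B^!=\Lambda$.

Condition (N2) reads $\xi_cf=q^{2(\nu,\mu_c)}f\xi_c$ for all $c$. The lowest degree form $\bar f=\sum_{a<b}f_{ab}\xi_a\xi_b$ of a solution has weight zero and satisfies the same equations in $\Lambda$. There we have
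\[
\xi_c\bar f-q^{2(\nu,\mu_c)}\bar f\xi_c=\sum_{a<b,\ c\ne a,b}f_{ab}\bigl(p_{ac}p_{bc}-q^{2(\nu,\mu_c)}\bigr)\xi_a\xi_b\xi_c ,
\]
and the monomials on the right are independent. So $f_{ab}\ne0$ only for admissible pairs. A subspace of $B^!_2$ has the same dimension as the span of its lowest degree forms, and the lemma follows.
\end{proof}

In the next theorem, $V$ also denotes the $\g$-module with the same character.

\begin{theorem}\label{thm:dichotomy}
Let $B$ be of skew polynomial type, and assume that the weights of $V$ span $\mc E$. Then at least one of the following holds.
\begin{enumerate}
\item[(a)] $\dim\Def(B)\le\dim I[0]$.
\item[(b)] There are decompositions $\g=\g_0\oplus\g_1$ and $V=V_0\oplus V_1$, with $\g_0V_1=\g_1V_0=0$, such that $(\g_0,V_0)$ is $(\mf{gl}_n,k^n\oplus(k^n)^*)$, $(\mf{sp}_{2n},k^{2n})$, $(\mf{so}_{2n},k^{2n})$ or $(\mf{so}_{2n+1},k^{2n+1})$ for some $n\ge1$.
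\end{enumerate}
\end{theorem}

\begin{proof}
The number of pairs $a<b$ with $\mu_a+\mu_b=0$ is $\dim I[0]$. If each pair is admissible for at most one $\nu$, then (a) follows from Theorem~\ref{thm:main} and Lemma~\ref{lem:bound}.

Suppose instead that a pair $a<b$ is admissible for two different weights. By \eqref{eq:adm}, their difference $\delta$ is orthogonal to $\mu_c$ for all $c\ne a,b$. As the weights span $\mc E$, we may rescale $\delta$ so that $(\delta,\mu_a)=1$ and $(\delta,\mu_b)=-1$. In particular, $\mu_a$ and $\mu_b=-\mu_a$ have multiplicity one.

Write $\mc W\mu_a\cup\mc W\mu_b=\{\pm e_1,\dots,\pm e_n\}$. These are weights of $V$ of multiplicity one. For each $i$, some element of $\pm\mc W\delta$ pairs to $1$ with $e_i$ and is orthogonal to all weights of $V$ other than $\pm e_i$. Hence the $e_i$ are a basis of a subspace $\mc E_0$, and $\mc E=\mc E_0\oplus\mc E_1$, where $\mc E_1$ is spanned by the remaining weights. Both summands are $\mc W$-stable. So each root lies in one of them, and its reflection fixes the other pointwise. Accordingly $\g=\g_0\oplus\g_1$.

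Let $\alpha\in\mc E_0$ be a root, and choose $i$ with $s_\alpha e_i\ne e_i$. The $\alpha$-string from $e_i$ to $s_\alpha e_i$ consists of weights of $V$ in $\mc E_0$, so it lies in $\{0,\pm e_1,\dots,\pm e_n\}$. Therefore $\pm\alpha$ is $e_i\pm e_j$, $e_i$ or $2e_i$. Thus the roots of $\g_0$ form a reduced subsystem of $BC_n$ whose Weyl group is transitive on the lines $\QQ e_i$. After changing the signs of some $e_i$, such a subsystem is the standard $A_{n-1}$, $B_n$, $C_n$ or $D_n$. Since $\g_0$ has rank $n$, it is one of the Lie algebras in (b).

Let $V_1=V^{\g_0}$, and let $V_0$ be the sum of the nontrivial simple $\g_0$-submodules of $V$. The nonzero $\g_0$-weights of $V_0$ are the $\pm e_i$, each occurring once, so $V_0$ is the module named in (b). It is generated over $\g_0$ by vectors of weights $\pm e_i$. So all its weights lie in $\mc E_0$, and $\g_1$ acts on it trivially.
\end{proof}

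\section{Examples}\label{sec:examples}

\subsection{Quantum infinitesimal Hecke algebras}

Let $n\ge2$, and let $\ep_1,\dots,\ep_n$ be an orthonormal basis of $\mc E$. We say that $\g=\mf{gl}_n$, $\mf{so}_{2n+1}$, $\mf{sp}_{2n}$, $\mf{so}_{2n}$ has type $A$, $B$, $C$, $D$, respectively. The simple roots are $\alpha_i=\ep_i-\ep_{i+1}$ for $i<n$, together with $\alpha_n=\ep_n$, $2\ep_n$, $\ep_{n-1}+\ep_n$ in types $B$, $C$, $D$. Take $\Gamma=\bigoplus_i\ZZ\ep_i$ in type $A$, and any $\Gamma$ in the other types.

\begin{construction}[$x_i,y_i,r_i$]\label{con:series}
Let $V$ have the ordered basis
\[
x_1<\dots<x_n<(x_0)<y_n<\dots<y_1 ,
\]
where $x_0$ is present only in type $B$. The weights of $x_i$, $y_i$, $x_0$ are $\ep_i$, $-\ep_i$, $0$. For $i<n$, let $E_ix_{i+1}=x_i$ and $E_iy_i=-q^{-1}y_{i+1}$. The action of $E_n$ is given in the table below. All other values of the $E_i$ on the basis are zero, and the action of the $F_i$ is then determined.

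Let $I$ be spanned by the following elements:
\begin{itemize}
\item $vw-qwv$, for basis vectors $v<w$ whose weights do not add up to zero;
\item $r_i=x_iy_i-y_ix_i-q^{-2}x_{i+1}y_{i+1}+y_{i+1}x_{i+1}$, for $1\le i<n$;
\item the element $r_0$ in the table.
\end{itemize}
\[
\begin{array}{c|l|l}
\text{type}&\text{action of }E_n&r_0\\ \hline
A& &x_ny_n-y_nx_n\\
B&y_n\mapsto x_0,\quad x_0\mapsto x_n&x_ny_n-y_nx_n-(q-1)x_0^2\\
C&y_n\mapsto x_n&x_1y_1-q^2y_1x_1\\
D&y_n\mapsto x_{n-1},\quad y_{n-1}\mapsto-q^{-1}x_n&x_ny_n-y_nx_n
\end{array}
\]
Then $I$ is a submodule of $V\ot V$. For instance, the coproduct gives
\begin{equation}\label{eq:Er}
E_i\cdot(x_{i+1}y_i-qy_ix_{i+1})=r_i\qquad(1\le i<n).
\end{equation}
In types $B$, $C$, $D$, the algebra $B=T(V)/(I)$ is, up to rescaling the generators, the quantum Euclidean or symplectic space of \cite{FRT}; see also \cite[Section~9.3]{KS}. In type $A$ it is the algebra of type $D$ with the action restricted to $U_q(\mf{gl}_n)$, a twisted tensor product of two $q$-polynomial rings.

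These algebras are iterated Ore extensions in the given generators \cite{Mu}, so they have Hilbert series $(1-t)^{-\dim V}$. They are of skew polynomial type: take $\deg x_i=\deg y_i=i$ in type $C$, and otherwise take $\deg x_i=\deg y_i=n+2-i$ and $\deg x_0=1$.
\end{construction}

Let $\xi_i,\eta_i\in V^*$ be the members of the dual basis corresponding to $x_i,y_i$. For $1\le i\le n$ and a weight $\nu$, put
\[
f_{i,\nu}=\xi_i\eta_i+q^{2(\nu,\ep_i)}\eta_i\xi_i\ \in B^!_2 .
\]

\begin{theorem}\label{thm:series}
In each of the following cases, $\mc N_\nu$ is one dimensional and is spanned by the element shown.
\begin{enumerate}
\item[(i)] Any type, with $\nu=m\ep_1$ and $m\ge1$; the element is $f_{1,\nu}$.
\item[(ii)] Type $C$, with $\nu=0$; the element is $f_{1,\nu}$.
\item[(iii)] Type $A$, with $\nu=-(\ep_1+\dots+\ep_n)-m\ep_n$ and $m\ge0$; the element is $f_{n,\nu}$.
\end{enumerate}
For all other $\nu$ we have $\mc N_\nu=0$. Hence the corresponding maps $\kappa_\nu:I\to\mc F_\nu$ form a basis of $\Def(B)$. In types $A$, $C$, $D$, every PBW deformation $\mc D_{B,\kappa}$ has degree 0.
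\end{theorem}

\begin{proof}
\noindent\underline{Upper bound.} The pairs of basis vectors of opposite weights are the $\{x_i,y_i\}$. By \eqref{eq:adm}, such a pair is admissible for $\nu$ exactly when
\begin{equation}\label{eq:admi}
(\nu,\ep_j)=-1\ \text{ for }j<i,\qquad(\nu,\ep_j)=0\ \text{ for }j>i .
\end{equation}
In types $B$, $C$, $D$, a dominant weight has $(\nu,\ep_1)\ge0$. This forces $i=1$ and $\nu=m\ep_1$ with $m$ a nonnegative integer. In type $A$, the coordinates of a dominant weight decrease weakly and differ by integers. So either $i=1$ and $\nu=m\ep_1$ with $m\ge0$, or $i=n$ and $\nu$ is as in (iii). All these weights lie in $P^+_\Gamma$, and each has exactly one admissible pair. By Lemma~\ref{lem:bound}, the solutions of (N1) and (N2) form a space of dimension at most one for these $\nu$, and of dimension zero for all others.

\smallskip
\noindent\underline{Conditions (N1) and (N2).} Let $\nu$ and $i$ satisfy \eqref{eq:admi}. Put $f=f_{i,\nu}$ and $t=q^{2(\nu,\ep_i)}$. Clearly $f$ has weight zero. Since $\pm2\ep_i$ is not a weight of $I$, we have $\xi_i^2=\eta_i^2=0$ in $B^!$. Hence
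\[
\xi_if=t\,\xi_i\eta_i\xi_i=t\,f\xi_i,\qquad \eta_if=\eta_i\xi_i\eta_i=t^{-1}f\eta_i .
\]
If $v<w$ are basis vectors whose weights do not add up to zero, then their duals satisfy $w^*v^*=-q\,v^*w^*$. It follows that $f$ commutes with the duals of all basis vectors strictly between $x_i$ and $y_i$. For $j<i$, it follows that $\xi_jf=q^{-2}f\xi_j$ and $\eta_jf=q^2f\eta_j$. By \eqref{eq:admi}, these equations are (N2).

\smallskip
\noindent\underline{Nonvanishing.} In case (i), $f(r_1)=1-q^{2m}$. In case (ii), $f(r_0)=1-q^2$. In case (iii), $f(r_0)=1-q^{-2m-2}$. So $f\ne0$ in these cases.

\smallskip
\noindent\underline{Condition (N3).} Let $\alpha_j$ be a simple root. No weight of $I$ equals $-s\alpha_j$ with $s\ge2$, so (N3) is automatic for $j$ when $\langle\nu,\alpha_j^\vee\rangle\ge1$. If $\alpha_j$ is orthogonal to $\ep_i$, then no word in $I[-\alpha_j]$ or in $E_j\cdot I[-\alpha_j]$ contains $x_i$ or $y_i$, and so $f\circ E_j=0$. These two observations cover case (i), and case (iii) with $m\ge1$. Two checks remain, and we use \eqref{eq:Er} for both. In case (ii) we need $f(r_1)=0$, and indeed $f(r_1)=1-t=0$. In case (iii) with $m=0$ we need $f(r_{n-1})=0$, and indeed $f(r_{n-1})=-q^{-2}+t=0$.

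\smallskip
\noindent\underline{The weight $\nu=0$ in types $A$, $B$, $D$.} Here $\xi_1\eta_1+\eta_1\xi_1$ vanishes on $I$. So $\xi_1\eta_1$ is annihilated on both sides by $\xi_1$ and $\eta_1$, and it commutes with the other generators of $B^!$. It takes the value $1$ on $r_1$. Hence it spans the space of solutions of (N1) and (N2), and by \eqref{eq:Er} it violates (N3). Thus $\mc N_0=0$.

\smallskip
In types $A$, $C$, $D$, the weights of $V$ have odd coordinate sum and those of $I$ have even coordinate sum. Theorem~\ref{thm:main} now gives the last two assertions.
\end{proof}

\begin{remark}
(i) When $\mc F_\nu$ is one dimensional, that is, in case (ii) and in case (iii) with $m=0$, only the relation $r_0$ is deformed, by a multiple of $K_{2\nu}$. These are versions of the quantized Weyl algebra. For $\mf{sp}_2=\mf{sl}_2$, the module $I$ is trivial and $I_3=0$. So every $\mc N_\nu$ is one dimensional, and Theorem~\ref{thm:main} returns the algebras of \cite{GK}, parametrized by the center of $H$.

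\smallskip\noindent
(ii) All quantum infinitesimal Hecke algebras are noetherian domains. It suffices to see this for $B\#H$. Filter that algebra with the $E_i$ and $F_i$ in degree 1, and with $B$ and the $K_\gamma$ in degree 0. The associated graded algebra is obtained from $B$ by iterated Ore extensions in the root vectors, followed by a skew Laurent extension.
\end{remark}

\subsection{The classical limit}

Retain Construction~\ref{con:series}. Let $\bar V$ be the complex $\g$-module with the character of $V$, and let $\Def^{\rm cl}$ be the space of parameters $\beta:\Lambda^2\bar V\to U(\g)$ of the infinitesimal Hecke algebras. Identify $U(\g)$ with the polynomial functions of $A\in\g$, by symmetrization and the trace form. By \cite[Theorem~4.2]{EGG} and \cite[Theorem~1.4]{Ts}, $\Def^{\rm cl}$ has a basis $\beta_0,\beta_1,\dots$, where $\beta_j(x,y)$ is the coefficient of $z^j$ (for $\mf{gl}_n$) or of $z^{2j}$ (otherwise) in
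\[
\begin{array}{ll}
(x,(1-zA)^{-1}y)\,\det(1-zA)^{-1}&\text{for }\mf{gl}_n,\\[2pt]
\omega(x,(1-z^2A^2)^{-1}y)\,\det(1-zA)^{-1}&\text{for }\mf{sp}_{2n},\\[2pt]
(x,A(1+z^2A^2)^{-1}y)\,\det(1+z^2A^2)^{-1/2}&\text{for }\mf{so}_N .
\end{array}
\]
In the first line $x\in(\CC^n)^*$ and $y\in\CC^n$, and $\beta_j$ vanishes on $\Lambda^2\CC^n$ and on $\Lambda^2(\CC^n)^*$.

\begin{notation}[$\mc O,H_{\mc O},V_{\mc O},I_{\mc O},\Def_{\mc O}$]
Let $\mc O=\CC[[\hbar]]$, $k=\CC((\hbar))$ and $q^a=e^{a\hbar}$. Embed $H$ in $U_\hbar(\g)[\hbar^{-1}]$, where $U_\hbar(\g)$ is the $\hbar$-adic quantized enveloping algebra, and put $H_{\mc O}=H\cap U_\hbar(\g)$. This algebra contains $E_i$, $F_i$ and $(K_\gamma-1)/\hbar$, so $H_{\mc O}/\hbar H_{\mc O}=U(\g)$. Let $V_{\mc O}$ and $I_{\mc O}$ be the $\mc O$-spans of the bases in Construction~\ref{con:series}. Let $\Def_{\mc O}$ be the set of $\kappa\in\Def(B)$ with $\kappa(I_{\mc O})\subseteq H_{\mc O}$.
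\end{notation}

\begin{theorem}\label{thm:limit}
Reduction modulo $\hbar$ maps $\Def_{\mc O}$ onto $\Def^{\rm cl}$. If $\kappa$ reduces to $\beta$, then
\[
(T(V_{\mc O})\#H_{\mc O})/(r-\kappa(r))_{r\in I_{\mc O}}
\]
is a free right $H_{\mc O}$-module on the ordered monomials. Its generic fiber is $\mc D_{B,\kappa}$, and its special fiber is the infinitesimal Hecke algebra with parameter $\beta$.
\end{theorem}

\begin{proof}
\noindent\emph{Reduction gives classical parameters.} The relations in Construction~\ref{con:series} reduce to a basis of $\Lambda^2\bar V$, so $I_{\mc O}$ is a direct summand of $V_{\mc O}^{\ot2}$. The module $I_3\cap V_{\mc O}^{\ot3}$ is a direct summand of $V_{\mc O}^{\ot3}$ of rank $\binom{\dim V}{3}$, and it lies in both $I_{\mc O}\ot V_{\mc O}$ and $V_{\mc O}\ot I_{\mc O}$. It therefore reduces onto $\Lambda^3\bar V$. Hence equivariance and the Jacobi identity pass to the reduction. By Theorem~\ref{thm:WW}, the image $\mc R$ of $\Def_{\mc O}$ lies in $\Def^{\rm cl}$.

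\smallskip
\noindent\emph{The space $\mc R$ is infinite dimensional.} By Theorem~\ref{thm:series}, $\Def(B)$ has subspaces $Y$ of every finite dimension. The $\mc O$-module $Y\cap\Def_{\mc O}$ spans $Y$, and it is $\hbar$-adically separated because $U_\hbar(\g)$ is. As $\mc O$ is a complete discrete valuation ring, this module is free of rank $\dim Y$. An element of it with zero reduction is divisible by $\hbar$ in it. So its image in $\mc R$ has dimension $\dim Y$.

\smallskip
\noindent\emph{An operator preserving $\mc R$.} Let $X$ be the span of $x_1,\dots,x_n$ in type $A$, and let $X=V$ otherwise. The quantum trace $\chi(u)=\tr_X(uK_{-2\rho})$ is invariant under the adjoint action. Therefore
\[
\Theta:H\to H,\qquad\Theta(u)=\sum u_1\,\chi(u_2),
\]
commutes with the adjoint action. Coassociativity gives $\Delta\Theta=(\id\ot\Theta)\Delta$, so $J_{\Theta\kappa}=(\id\ot\Theta)J_\kappa$. Thus $\kappa\mapsto\Theta\circ\kappa$ preserves $\Def(B)$. It also preserves $\Def_{\mc O}$, since $\Theta$ is defined on $U_\hbar(\g)$.

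The reduction $\bar\Theta$ of $\Theta$ preserves $\mc R$, and it preserves $\Def^{\rm cl}$ by the same argument. Symmetrization is an isomorphism of coalgebras, so $\bar\Theta$ is the constant coefficient differential operator with symbol $\tr_X(e^A)$. Put $\partial=\bar\Theta-\dim X$. The term of $\partial$ of lowest order is the derivative along the identity matrix in type $A$, and is a nonzero multiple of the Laplacian in the other types.

\smallskip
\noindent\emph{This term does not kill $\beta_j$ for $j\ge1$.} For $\mf{gl}_n$, the value of $\beta_j(x,y)$ at a scalar matrix $a$ is $\binom{n+j}{j}a^j(x,y)$, and the claim follows.

In the other types, let $\pm a_1,\dots,\pm a_n$ be the eigenvalues of $A$, apart from one zero in type $B$. Let $h_j$ be the complete symmetric polynomial of degree $j$ in $a_1^2,\dots,a_n^2$. On the compact real form of $\g$, the function $h_j$ is nonzero and has constant sign. For $j\ge1$ it vanishes at the origin, so it is not harmonic, by the mean value property. For $\mf{sp}_{2n}$, the contraction of $\beta_j$ with the inverse of $\omega$ is $\pm2(n+j)h_j$, and the claim follows. For $\mf{so}_N$, $\beta_j$ is a nonzero multiple of the gradient of $h_{j+1}$, as one sees by differentiating $\det(1+z^2A^2)^{-1/2}$. The Laplacian of $h_{j+1}$ is nonzero and homogeneous of degree $2j>0$, so its gradient is nonzero. This proves the claim.

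\smallskip
\noindent\emph{Conclusion.} Comparing degrees, we obtain
\[
\partial\beta_j\in c_j\beta_{j-1}+\operatorname{span}(\beta_0,\dots,\beta_{j-2})\qquad\text{with }c_j\ne0,\ \text{ for all }j\ge1 .
\]
So a $\partial$-stable subspace that contains an element with top term $\beta_j$ contains $\beta_0,\dots,\beta_j$. Since $\mc R$ is $\partial$-stable and infinite dimensional, $\mc R=\Def^{\rm cl}$.

Finally, the leading coefficients of the relations are units of $\mc O$. So the ordered monomials span the algebra in the statement over $H_{\mc O}$, by induction on length, degree and number of inversions. They are independent because they are independent over $H$ in $\mc D_{B,\kappa}$. The two fibers are read off from the presentation.
\end{proof}

\subsection{The action of $U_q(\mf{sl}_n)$ on the $q$-polynomial ring}\label{sec:sln}

We now allow $q$ to be a root of unity, and assume only that $q^4\ne1$. Let $H=U_q(\mf{sl}_n)$ be generated by $E_i,F_i,K_i^{\pm1}$. Let $V$ be the natural module, with basis $x_1,\dots,x_n$, and let $I$ be spanned by the elements $x_ax_b-qx_bx_a$ for $a<b$. Fact (Q3) is not available at roots of unity, so we argue with leading terms.

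\begin{theorem}\label{thm:sln}
Let $n\ge3$. Every $H$-module map $I\to H$ or $I\to V\ot H$ is zero. Consequently, $\mc D_{B,\kappa}$ is a PBW deformation of $B\#H$ only for $\kappa=0$.
\end{theorem}

\begin{proof}
Filter $H$ with the $E_i$ and $F_i$ in degree 1 and the $K_i^{\pm1}$ in degree 0. Then $\gr H=(U^-\ot U^+)\#kQ$, where $U^+$ and $U^-$ are generated by the $E_i$ and by the $F_i$. Since $q^4\ne1$, the algebras $U^\pm$ have PBW bases and are iterated Ore extensions \cite{Ya}. So $\gr H$ is a domain.

Let $\omega_1,\dots,\omega_{n-1}$ be the fundamental weights. For each $j$, $U^+$ contains a nonzero element $\Delta_j$ of weight $\omega_j+\omega_{n-j}$, a corner quantum minor, such that
\[
\Delta_jE_i=q^{(\omega_j-\omega_{n-j},\alpha_i)}E_i\Delta_j\qquad\text{for all }i .
\]
For an indeterminate parameter $t$ in place of $q$, see \cite{AD,Ca}. To specialize, note that the form of $U^+$ over $k[t]_{(t-q)}$ is free on the PBW basis, and rescale $\Delta_j$ so that its specialization is nonzero.

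For a dominant weight $\nu=\sum_j m_j\omega_j$, we have $\nu^*=\sum_jm_j\omega_{n-j}$. Put $\Delta_\nu=\prod_j\Delta_j^{m_j}$, and let $\Delta'_\nu\in U^-$ be its image under $E_i\mapsto F_i$. If $\nu\in Q$, then the nonzero element
\[
z_\nu=\Delta'_{\nu^*}\,\Delta_\nu\,K_{\nu^*-\nu}\ \in\ \gr H
\]
commutes with every $E_i$, $F_i$ and $K_i$, by the displayed relations. So it is central.

Let $X$ be $I$ or $V^*\ot I$, and suppose that $\psi:X\to H$ is a nonzero module map. Choose a weight vector $x$, say of weight $\mu$, for which $\psi(x)$ has the largest degree occurring in $\psi(X)$. Let $u\in\gr H$ be the leading term of $\psi(x)$. Taking leading terms in the identity $h\psi(x)=\sum\psi(h_1\cdot x)h_2$ gives
\[
E_iu=q^{(\alpha_i,\mu)}uE_i,\qquad F_iu=uF_i,\qquad K_\gamma u=q^{(\gamma,\mu)}uK_\gamma .
\]
Hence
\[
z_\nu u=q^{(\nu+\nu^*,\mu)+(\nu^*-\nu,\mu)}uz_\nu=q^{2(\nu^*,\mu)}uz_\nu .
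\]
Since $z_\nu$ is central and $\gr H$ is a domain, $q^{2(\nu^*,\mu)}=1$. The dominant elements of $Q$ generate $Q$, so $q^{2(\alpha,\mu)}=1$ for every root $\alpha$.

But $\mu$ is $\ep_a+\ep_b$ or $\ep_a+\ep_b-\ep_c$, with $a\ne b$. As $n\ge3$, some root $\alpha$ has $(\alpha,\mu)\in\{1,2\}$. This gives $q^4=1$, a contradiction. Module maps $I\to V\ot H$ correspond to module maps $V^*\ot I\to H$, so the first assertion is proved. The second follows from Theorem~\ref{thm:WW}.
\end{proof}

The results of \cite{LT,Ts} on the classical algebras suggest one more direction.

\begin{question}
Are the quantum infinitesimal Hecke algebras of Theorem~\ref{thm:series} related to the $q$-$W$-algebras of \cite{Se} or, in type $A$, to the truncated shifted quantum affine algebras of \cite{FT}?
\end{question}

\begin{thebibliography}{99}

\bibitem{AD} J. Alev and F. Dumas, \emph{Sur le corps des fractions de certaines alg\`ebres quantiques}, J. Algebra 170 (1994), 229--265.

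\bibitem{BS} P. Baumann and F. Schmitt, \emph{Classification of bicovariant differential calculi on quantum groups (a representation-theoretic approach)}, Comm. Math. Phys. 194 (1998), 71--86.

\bibitem{BB} Y. Bazlov and A. Berenstein, \emph{Braided doubles and rational Cherednik algebras}, Adv. Math. 220 (2009), 1466--1530.

\bibitem{BG} A. Braverman and D. Gaitsgory, \emph{Poincar\'e-Birkhoff-Witt theorem for quadratic algebras of Koszul type}, J. Algebra 181 (1996), 315--328.

\bibitem{BW} S. Burciu and S. Witherspoon, \emph{Hochschild cohomology of smash products and rank one Hopf algebras}, arXiv:math/0608762.

\bibitem{Ca} P. Caldero, \emph{Sur le centre de $U_q(\mf n^+)$}, Beitr\"age Algebra Geom. 35 (1994), 13--24.

\bibitem{Dr} V. Drinfeld, \emph{Degenerate affine Hecke algebras and Yangians}, Funct. Anal. Appl. 20 (1986), 58--60.

\bibitem{EGG} P. Etingof, W. L. Gan, and V. Ginzburg, \emph{Continuous Hecke algebras}, Transform. Groups 10 (2005), 423--447.

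\bibitem{EG} P. Etingof and V. Ginzburg, \emph{Symplectic reflection algebras, Calogero-Moser space, and deformed Harish-Chandra homomorphism}, Invent. Math. 147 (2002), 243--348.

\bibitem{FRT} L. Faddeev, N. Reshetikhin, and L. Takhtajan, \emph{Quantization of Lie groups and Lie algebras}, Leningrad Math. J. 1 (1990), 193--225.

\bibitem{FT} M. Finkelberg and A. Tsymbaliuk, \emph{Multiplicative slices, relativistic Toda and shifted quantum affine algebras}, Progr. Math. 330, Birkh\"auser, 2019, 133--304.

\bibitem{GK} W. L. Gan and A. Khare, \emph{Quantized symplectic oscillator algebras of rank one}, J. Algebra 310 (2007), 671--707. See also the version with N. Guay, arXiv:math/0405176.

\bibitem{Ja} J. C. Jantzen, \emph{Lectures on Quantum Groups}, Grad. Stud. Math. 6, Amer. Math. Soc., 1996.

\bibitem{JL} A. Joseph and G. Letzter, \emph{Separation of variables for quantized enveloping algebras}, Amer. J. Math. 116 (1994), 127--177.

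\bibitem{KS} A. Klimyk and K. Schm\"udgen, \emph{Quantum Groups and Their Representations}, Springer, 1997.

\bibitem{LS} V. Levandovskyy and A. V. Shepler, \emph{Quantum Drinfeld Hecke algebras}, Canad. J. Math. 66 (2014), 874--901.

\bibitem{LT} I. Losev and A. Tsymbaliuk, \emph{Infinitesimal Cherednik algebras as $W$-algebras}, Transform. Groups 19 (2014), 495--526.

\bibitem{Mu} I. M. Musson, \emph{Ring theoretic properties of the coordinate rings of quantum symplectic and Euclidean space}, in Ring Theory (Granville, OH, 1992), World Scientific, 1993, 248--258.

\bibitem{NSW} D. Naidu, P. Shroff, and S. Witherspoon, \emph{Hochschild cohomology of group extensions of quantum symmetric algebras}, Proc. Amer. Math. Soc. 139 (2011), 1553--1567.

\bibitem{PRV} K. R. Parthasarathy, R. Ranga Rao, and V. S. Varadarajan, \emph{Representations of complex semi-simple Lie groups and Lie algebras}, Ann. of Math. 85 (1967), 383--429.

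\bibitem{PP} A. Polishchuk and L. Positselski, \emph{Quadratic Algebras}, Univ. Lecture Ser. 37, Amer. Math. Soc., 2005.

\bibitem{Se} A. Sevostyanov, \emph{Conjugacy classes in Weyl groups and $q$-$W$ algebras}, Adv. Math. 228 (2011), 1315--1376.

\bibitem{Ts} A. Tsymbaliuk, \emph{Infinitesimal Hecke algebras of $\mf{so}_N$}, J. Pure Appl. Algebra 219 (2015), 2046--2061.

\bibitem{VY} C. Voigt and R. Yuncken, \emph{Complex Semisimple Quantum Groups and Representation Theory}, Lecture Notes in Math. 2264, Springer, 2020.

\bibitem{WW} C. Walton and S. Witherspoon, \emph{Poincar\'e-Birkhoff-Witt deformations of smash product algebras from Hopf actions on Koszul algebras}, Algebra Number Theory 8 (2014), 1701--1731.

\bibitem{WW2} C. Walton and S. Witherspoon, \emph{PBW deformations of braided products}, J. Algebra 504 (2018), 536--567.

\bibitem{Ya} H. Yamane, \emph{A Poincar\'e-Birkhoff-Witt theorem for quantized universal enveloping algebras of type $A_N$}, Publ. Res. Inst. Math. Sci. 25 (1989), 503--520.

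\end{thebibliography}

\end{document}
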